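\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{\bf\Large Katona's shadow intersection theorem and the Erd\H{o}s matching conjecture for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katona's shadow intersection theorem bounds the shadow of a $t$-intersecting family of sets from below in terms of its size. We prove its analogue for subspaces, conjectured by Frankl and Tokushige, over every finite field, and we determine the cases of equality.

We also determine, for all $n,k,s$ and $q$, the largest size of a family of $k$-dimensional subspaces of $\F_q^n$ in which no $s+1$ members form a direct sum. This settles the vector space version of the Erd\H{o}s matching conjecture.
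\end{abstract}

\section{Introduction}
Let $V$ be an $n$-dimensional vector space over $\F_q$. We write $\gb{V}{k}$ for the family of its $k$-dimensional subspaces, or $k$-spaces, and $\gb{n}{k}$ for their number. Put $\pt{m}=\gb{m}{1}=\frac{q^m-1}{q-1}$. The $\ell$-th shadow of $\cH\subset\gb{V}{k}$ is
\[
\partial_\ell\cH=\left\{H\in\gb{V}{k-\ell}: H\subset A\text{ for some }A\in\cH\right\},
\]
and $\partial=\partial_1$. The family $\cH$ is $t$-intersecting if $\dim(A\cap B)\ge t$ for all $A,B\in\cH$.

Some of the basic theorems on sets are known for subspaces. Chowdhury and Patk\'os \cite{CP} proved the analogue of Lov\'asz's form of the Kruskal-Katona theorem, and the Erd\H{o}s-Ko-Rado theorem reads as follows.

\begin{thm}[Hsieh \cite{H}, Frankl-Wilson \cite{FW}]\label{ekr}
If $n\ge 2k$ and $\cH\subset\gb{V}{k}$ is $1$-intersecting, then $|\cH|\le\gb{n-1}{k-1}$.
\end{thm}

This paper treats two further statements, whose known proofs or partial proofs for sets rely on shifting.

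\subsection{Katona's shadow intersection theorem}
Katona \cite{K} proved that a $t$-intersecting family of $m$ sets of size $k$ has an $\ell$-th shadow of size at least $m\binom{2k-t}{k-\ell}/\binom{2k-t}{k}$ whenever $\ell\le t$. Ahlswede, Aydinian and Khachatrian \cite{AAK} and Liu and Mubayi \cite{LM} sharpened this for large families. Frankl and Tokushige \cite{FT13} (see also \cite{FT16}) proposed the following analogue and proved the case $\ell=t$ by linear algebra.

\begin{conj}[Frankl-Tokushige]\label{conjFT}
Let $1\le\ell\le t\le k$. If $\cH\subset\gb{V}{k}$ is $t$-intersecting, then
\begin{equation}\label{katona}
|\partial_\ell\cH|\ge\frac{\gb{2k-t}{k-\ell}}{\gb{2k-t}{k}}\,|\cH|.
\end{equation}
\end{conj}

Our first result confirms this and shows that much more holds away from the extremal family. Let
\[
\theta=\theta(t,\ell)=\prod_{i=t-\ell+1}^{t}(1-q^{-i}).
\]

\begin{thm}\label{thmA}
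Let $1\le\ell\le t\le k$ and let $\cH\subset\gb{V}{k}$ be nonempty and $t$-intersecting. Then \eqref{katona} holds, with equality iff $\cH=\gb{Z}{k}$ for some $(2k-t)$-space $Z$. Moreover, if the members of $\cH$ span more than $2k-t$ dimensions, then
\begin{equation}\label{gap}
|\partial_\ell\cH|\ge\theta^2\,\frac{\gb{k}{\ell}}{\gb{k-t-1+\ell}{\ell}}\,|\cH|.
\end{equation}
\end{thm}

{\bf Remarks.}
\begin{itemize}
\item The coefficient in \eqref{gap} is more than $\theta^2q^\ell$ times the one in \eqref{katona}, and always $\theta>1/4$.
\item The bound \eqref{gap} is tight up to the factor $\theta^2$. Fix a $(2k-t-2)$-space $Y$ and take all $A$ with $\dim(A\cap Y)\ge k-1$. This family is $t$-intersecting. As $n\to\infty$ its ratio $|\partial_\ell\cH|/|\cH|$ tends to $q^\ell\gb{k-1}{\ell}/\gb{k-t-1+\ell}{\ell}$, and $q^\ell\gb{k-1}{\ell}\le\gb{k}{\ell}$.
\end{itemize}

\subsection{Frankl's theorem and the Erd\H{o}s matching conjecture}
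For a family of sets, $\nu$ denotes the largest number of pairwise disjoint members. For a family of subspaces, it denotes the largest number of members whose sum is direct. In both cases $s$ such members form an $s$-matching.

Frankl \cite{F13} showed that a family of $m$ sets of size $k$ with $\nu\le s$ has a shadow of size at least $m/s$. We prove the analogue for subspaces.

\begin{thm}\label{thmB}
Let $k\ge2$ and $s\ge1$. If $\cH\subset\gb{V}{k}$ and $\nu(\cH)\le s$, then
\[
|\partial\cH|\ge\frac{\pt{k}}{\pt{sk}}\,|\cH|.
\]
Equality holds for the family of all $k$-spaces in an $((s+1)k-1)$-space.
\end{thm}

Frankl used his inequality to attack the conjecture of Erd\H{o}s \cite{E} on the largest family of $k$-sets with $\nu\le s$. For recent work on that conjecture, including a proof for fixed $k$ and large $s$, see \cite{CLZ,CSW}.

Let $m_q(n,k,s)$ be the largest size of $\cH\subset\gb{V}{k}$ with $\nu(\cH)\le s$. There are two natural candidates: all $k$-spaces in an $((s+1)k-1)$-space, and all $k$-spaces that meet an $s$-space nontrivially. Feng, Shangguan, Yang and Zhang \cite{FSYZ} conjectured that one of them is always optimal. They proved this for $k=2$, for $n=(s+1)k$, and for large $n$.\footnote{The contents of \cite{FT13,FT16,FSYZ,HJR} are quoted from memory. No proof below depends on them.} Ihringer \cite{I} studied a different analogue, in which a matching only needs trivial pairwise intersections. Our final result proves the conjecture in full.

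\begin{thm}\label{thmC}
For every prime power $q$, all $k,s\ge1$ and all $n\ge(s+1)k$,
\[
m_q(n,k,s)=\max\left\{\gb{(s+1)k-1}{k},\ \gb{n}{k}-q^{sk}\gb{n-s}{k}\right\}.
\]
\end{thm}

Our proofs resemble in outline the method of Liu and Mubayi \cite{LM}. They first confine a family to a host
\[
EM(n,k,b,t)=\left\{S\in\binom{[n]}{k}:|S\cap[b]|\ge t\right\}.
\]
They then prove a shadow bound relative to that host, by shifting and splitting on the first element.

For Theorems \ref{thmA} and \ref{thmB} we prove relative shadow bounds for the subspace versions of these hosts (Lemma \ref{main}). A key step is to use a second host, chosen after looking at the first. For Theorem \ref{thmC} we show that shifting can be carried out on subspaces (Lemma \ref{reduce}). This leaves a weighted problem for shifted families of sets, which we solve by splitting on the first element and confining the family to the hosts above.

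\section{Proofs}
\subsection{Counting subspaces}
For a subspace $B$ of $V$ let
\[
EM(V,k,B,t)=\left\{A\in\gb{V}{k}:\dim(A\cap B)\ge t\right\}.
\]
Choosing a $t$-space in $B$ and extending it gives
\begin{equation}\label{host}
|EM(V,k,B,t)|\le\gb{\dim B}{t}\gb{n-t}{k-t}.
\end{equation}
The number of $k$-spaces lying between a $(k-\ell)$-space and a $y$-space containing it is $\gb{y-k+\ell}{\ell}$. We also use the standard facts
\begin{equation}\label{box}
\gb{a+m}{b}\ge q^{mb}\gb{a}{b},\qquad
q^{-b(a-b)}\gb{a}{b}=\sum_{\lambda}q^{-|\lambda|}\le\kappa_b:=\prod_{i=1}^b\frac1{1-q^{-i}}<\frac72,
\end{equation}
where $\lambda$ runs over the partitions that fit in a $b\times(a-b)$ box.

\subsection{Shifting}
We write a $k$-subset of $[n]$ as $S=\{a_1<\dots<a_k\}$ and give it the weight
\[
w(S)=q^{\sum_j(a_j-j)}.
\]
The weight of a family is the sum of the weights of its members.

For $i<j$, the shift $S_{ij}(\cS)$ replaces each $S\in\cS$ with $j\in S$ and $i\notin S$ by $S'=S\setminus\{j\}\cup\{i\}$, unless $S'\in\cS$. Shifts preserve size and do not increase $\nu$. Finitely many of them lead to a shifted family, that is, one which is closed under decreasing elements (see \cite{F87}).

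Fix a basis $e_1,\dots,e_n$ of $V$, and let $e_S$ be the corresponding monomials of $\Lambda^kV$. For $A\in\gb{V}{k}$ let $\omega_A$ be the wedge product of a basis of $A$, defined up to a scalar. The sum of $A_1,\dots,A_r$ is direct iff $\omega_{A_1}\wedge\dots\wedge\omega_{A_r}\ne0$. For a subspace $L\subset\Lambda^kV$ put
\[
\cH(L)=\left\{A\in\gb{V}{k}:\omega_A\in L\right\}.
\]
Call $L$ \emph{$s$-null} if the product of any $s+1$ of its elements is zero.

Let $\pi_i$ be the projection that keeps the monomials $e_S$ with $i\in S$ and kills the others, and define
\[
D_i(L)=(L\cap\ker\pi_i)\oplus\pi_i(L).
\]
Degenerations of this kind are familiar from algebraic shifting and from the work of Scott and Wilmer \cite{SW} and Woodroofe \cite{W}. What we need is that they do not lose $\F_q$-points.

\begin{lemma}\label{degen}
We have $\dim D_i(L)=\dim L$ and $|\cH(D_i(L))|\ge|\cH(L)|$. If $L$ is $s$-null, then so is $D_i(L)$.
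\end{lemma}
\begin{proof}
The dimensions agree by rank-nullity. Let $U$ be the span of the $e_j$ with $j\ne i$, so that $\ker\pi_i=\Lambda^kU$. Every member of $\cH(L)$ inside $U$ belongs to $\cH(D_i(L))$.

Any other $k$-space $A$ is spanned by $G=A\cap U$ and a vector $e_i+u$, where $u\in U$ is determined modulo $G$. Fix $G$, and suppose that $(e_i+u_0)\wedge\omega_G\in L$ for some $u_0\in U$. Then $e_i\wedge\omega_G\in\pi_i(L)$. If also $(e_i+u)\wedge\omega_G\in L$, then $(u-u_0)\wedge\omega_G\in L\cap\ker\pi_i$, and hence
\[
(e_i+u-u_0)\wedge\omega_G\in D_i(L).
\]
So $u\mapsto u-u_0$ injects the members of $\cH(L)$ that lie outside $U$ and have trace $G$ into those of $\cH(D_i(L))$. Summing over $G$ proves the inequality.

Now let $L$ be $s$-null, and take a product of $s+1$ factors, each in $L\cap\ker\pi_i$ or in $\pi_i(L)$. It vanishes if no factor is of the second kind. It also vanishes if two are, since both are multiples of $e_i$. Finally, $x_1\wedge\dots\wedge x_s\wedge\pi_i(y)$, with $x_j\in L\cap\ker\pi_i$ and $y\in L$, is the part of $x_1\wedge\dots\wedge x_s\wedge y=0$ that involves $e_i$. So it vanishes too.
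\end{proof}

\begin{lemma}\label{reduce}
$m_q(n,k,s)$ is the largest weight of a shifted family $\cS\subset\binom{[n]}{k}$ with $\nu(\cS)\le s$.
\end{lemma}
\begin{proof}
Let $L(\cS)$ be the span of $\{e_S:S\in\cS\}$. It is $s$-null iff $\nu(\cS)\le s$.

Every $k$-space $A$ has a unique reduced echelon basis, whose $j$-th vector is $e_{a_j}$ plus a combination of the $e_i$ with $i<a_j$ and $i\notin S$. Here $S=\{a_1<\dots<a_k\}$ is the pivot set of $A$, and exactly $w(S)$ spaces have this pivot set. The vector $\omega_A$ is $e_S$ plus a combination of monomials obtained by decreasing elements of $S$. So if $\cS$ is shifted, then $A\in\cH(L(\cS))$ iff $S\in\cS$, and
\[
|\cH(L(\cS))|=w(\cS).
\]
Hence $w(\cS)\le m_q(n,k,s)$ for every shifted $\cS$ with $\nu(\cS)\le s$.

Conversely, let $\nu(\cH)\le s$ and let $L$ be the span of $\{\omega_A:A\in\cH\}$. By multilinearity $L$ is $s$-null. The space $D_i(L)$ is invariant under $\pi_i$. Since the projections commute, it is also invariant under every $\pi_j$ that leaves $L$ invariant. Thus $D_n\cdots D_1(L)$ is invariant under all the projections, and so it equals $L(\cS)$ for some $\cS$. By Lemma \ref{degen}, $\nu(\cS)\le s$ and $|\cH|\le|\cH(L(\cS))|$.

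It remains to show that a shift does not decrease $|\cH(L(\cS))|$. Let $g$ be the automorphism of $V$ that sends $e_j$ to $e_j+e_i$ and fixes the other basis vectors. Put $L'=D_i(gL(\cS))$, and let $S\in\cS$.
\begin{itemize}
\item If $j\notin S$ or $i\in S$, then $ge_S=e_S$, so $e_S\in L'$.
\item Otherwise $ge_S=e_S\pm e_{S'}$, so $e_{S'}\in L'$. If moreover $S'\in\cS$, then $e_S\in gL(\cS)\cap\ker\pi_i\subset L'$.
\end{itemize}
Therefore $L(S_{ij}(\cS))\subset L'$, and comparing dimensions gives equality. The map $g$ preserves the number of $k$-spaces, so Lemma \ref{degen} completes the proof.
\end{proof}

The number of pivots of $A$ in $[b]$ is the dimension of its intersection with the span of $e_1,\dots,e_b$. Consequently
\begin{equation}\label{same}
w(EM(n,k,b,t))=|EM(V,k,B,t)|\qquad\text{when }\dim B=b.
\end{equation}

\subsection{Main Lemma}
The next lemma gives the shadow bounds relative to one host and to two hosts.

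\begin{lemma}\label{main}
Let $1\le\ell\le t\le k$ and $\cH\subset EM(V,k,B,t)$, where $\dim B=b\ge t$.
\begin{itemize}
\item[(a)] $\displaystyle|\partial_\ell\cH|\ge\frac{q^{\ell(k-t)}\gb{t}{\ell}}{\gb{b-t+\ell}{\ell}}\,|\cH|$.
\item[(b)] Let $c\ge t$. Suppose that for every $Z\in\{A+B:A\in\cH\}$ there is a subspace $C_Z$ of dimension at most $c$ such that $\{A\in\cH:A+B=Z\}\subset EM(V,k,C_Z,t)$. Then
\[
|\partial_\ell\cH|\ge\theta^2\,\frac{\gb{k}{\ell}}{\gb{c-t+\ell}{\ell}}\,|\cH|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) Count the pairs $(H,A)$ with $A\in\cH$, $H\in\gb{A}{k-\ell}$ and $H+B=A+B$. Given $A$, choose a $t$-space $T\subset A\cap B$. Each of the $q^{\ell(k-t)}\gb{t}{\ell}$ spaces $H\in\gb{A}{k-\ell}$ with $H+T=A$ gives a pair. Given $H$ that occurs in a pair, $A$ lies between $H$ and $H+B$, and the latter has dimension at most $k+b-t$. So $H$ is in at most $\gb{b-t+\ell}{\ell}$ pairs.

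(b) Now count only the pairs that also satisfy $H+C_Z=A+C_Z$, where $Z=A+B$. The space $H$ determines $Z=H+B$, hence $C_Z$, and hence $H+C_Z$. This last space contains $A$ and has dimension at most $k+c-t$. So $H$ is in at most $\gb{c-t+\ell}{\ell}$ pairs.

Given $A$, choose $t$-spaces $T\subset A\cap B$ and $T'\subset A\cap C_Z$. Let $f:A\to\F_q^\ell$ be a uniformly random linear map. If $f$ maps both $T$ and $T'$ onto $\F_q^\ell$, then $H=\ker f$ satisfies $H+T=H+T'=A$ and gives a pair.

Each of these two events has probability $\theta$. Conditioned on the restriction of $f$ to $T\cap T'$, they are independent and have the same probability $p$. So both occur with probability $\mathbb{E}p^2\ge(\mathbb{E}p)^2=\theta^2$. Conditioning on $f$ being onto can only increase this probability, and it makes $\ker f$ uniform in $\gb{A}{k-\ell}$. Thus $A$ is in at least $\theta^2\gb{k}{\ell}$ pairs.
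\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Let $R=\gb{k}{\ell}/\gb{k-t+\ell}{\ell}$. This equals the coefficient in \eqref{katona}.

Suppose first that $\cH$ spans a space $Z$ with $\dim Z\le2k-t$. Each member of $\cH$ contains $\gb{k}{\ell}$ members of $\partial_\ell\cH$, and each of those lies in at most $\gb{k-t+\ell}{\ell}$ members of $\cH$. This gives \eqref{katona}. If equality holds, then $\dim Z=2k-t$ and $\cH$ contains every $k$-space of $Z$ that contains a member of $\partial_\ell\cH$. Any two $k$-spaces of $Z$ are joined by a chain in which consecutive terms share a $(k-1)$-space, so $\cH=\gb{Z}{k}$. Conversely, this family gives equality.

From now on assume that $\cH$ spans more than $2k-t$ dimensions. In particular $k>t$. We must prove \eqref{gap} and show that \eqref{katona} is strict.

Fix $B\in\cH$, so that $\cH\subset EM(V,k,B,t)$. Every $Z=A+B$ with $A\in\cH$ has dimension at most $2k-t$, so some $D\in\cH$ is not contained in $Z$. Let $C_Z=D\cap Z$. Then $\dim C_Z\le k-1$, and every member $A'\subset Z$ of $\cH$ satisfies $\dim(A'\cap C_Z)=\dim(A'\cap D)\ge t$. Lemma \ref{main}(b) with $c=k-1$ gives \eqref{gap}. Its coefficient is
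\[
\theta^2\,\frac{\pt{k-t+\ell}}{\pt{k-t}}\,R>\theta^2q^\ell R.
\]

Let $\ell<t$. Then $\theta>1-\sum_{i\ge2}2^{-i}=1/2$, so $\theta^2q^\ell>1$ if $\ell\ge2$. If $\ell=1$, then $\theta^2q\ge2(3/4)^2>1$. This proves the theorem for $\ell<t$.

It remains to treat $\ell=t$, where $R=1$. Put $u=k-t$. The inequality in the next claim is that of \cite{FT13}, and the method goes back to Frankl and Graham \cite{FG}. We include the proof because we need the case of equality.

\begin{claim}\label{rank}
$|\partial_t\cH|\ge|\cH|$. If equality holds, then every $H\in\partial_t\cH$ lies in exactly $\gb{k}{t}$ members of $\cH$.
\end{claim}
\begin{proof}
Since $\gb{d}{j}$ is a polynomial of degree $j$ in $q^d$, there are real numbers $c_j$ such that
\[
\prod_{i=t}^{k-1}\frac{q^d-q^i}{q^k-q^i}=\sum_{j=0}^uc_j\gb{d}{j}\qquad\text{for all integers }d\ge0.
\]
Let $\varphi(d)=\sum_{j=0}^uc_j\gb{d}{j}/\gb{k-j}{u-j}$. For $A,A'\in\cH$, counting the $j$-spaces of $A\cap A'$ together with the $u$-spaces of $A$ that contain them gives
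\[
\sum_{H\in\gb{A}{u}}\varphi(\dim(H\cap A'))=\sum_{j=0}^uc_j\gb{\dim(A\cap A')}{j}=
\begin{cases}1&\text{if }A=A',\\0&\text{otherwise.}\end{cases}
\]
In particular $\varphi(u)=1/\gb{k}{t}$.

Define matrices $M$ and $M'$, with rows indexed by $\cH$ and columns by $\partial_t\cH$, by $M(A,H)=1_{H\subset A}$ and $M'(A,H)=\varphi(\dim(H\cap A))$. Then $MM'^{\,T}=I$, which proves the inequality. If the matrices are square, then also $M'^{\,T}M=I$. The diagonal entry of this product at $H$ is $\varphi(u)$ times the number of members containing $H$.
\end{proof}

Suppose for a contradiction that $|\partial_t\cH|=|\cH|$. If $\cH$ were $(t+1)$-intersecting, the case already proved would give $|\partial_t\cH|/|\cH|\ge\gb{k}{t}/\gb{k-1}{t}>1$. So there are $A,B\in\cH$ with $\dim(A\cap B)=t$. Let $Z=A+B$.

\begin{claim}\label{full}
Every $k$-space of $Z$ that contains a complement of $B$ in $Z$ belongs to $\cH$.
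\end{claim}
\begin{proof}
Let $H\in\partial_t\cH$ be such a complement; $A$ contains one. A member $A'\supset H$ of $\cH$ meets $B$ in at least $t$ dimensions, so $A'=H\oplus(A'\cap B)\subset Z$. Exactly $\gb{k}{t}$ of the $k$-spaces of $Z$ contain $H$, and by Claim \ref{rank} they all belong to $\cH$. Hence every complement $H'$ with $\dim(H+H')=u+1\le k$ is in $\partial_t\cH$ as well. The complements are the graphs of the linear maps $H\to B$, and changes of rank one connect all of these. The claim follows.
\end{proof}

Choose $D\in\cH$ not contained in $Z$, and spaces $D\cap Z\subset C\subset C^+\subset Z$ with $\dim C=k-1$ and $\dim C^+=k$. Since $B$ and $C^+$ have the same dimension, they have a common complement $H$ in $Z$. Let $T$ be a $t$-space of $C^+$ that is not contained in $C$. By Claim \ref{full}, $H+T\in\cH$. But $(H+T)\cap D\subset T\cap C$, which has dimension $t-1$. This contradiction completes the proof. \qed

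\subsection{Proof of Theorem \ref{thmB}}
The statement about equality is a direct count. Let $r_s=\pt{sk}/\pt{k}$, so that $r_0=0$ and $r_s=1+q^kr_{s-1}$. We prove $|\cH|\le r_s|\partial\cH|$ by induction on $s$. For $s=0$ the family is empty.

Call $H\in\partial\cH$ \emph{free} if the sum $W$ of some $s$-matching in $\cH$ satisfies $W\cap H=0$. Every member of $\cH$ meets $W$ nontrivially, so a free $H$ lies in at most $\pt{sk}$ members. If every $H\in\partial\cH$ is free, then $\pt{k}|\cH|\le\pt{sk}|\partial\cH|$, as required.

Otherwise let $B\in\partial\cH$ be a space that is not free. Put $\cH_1=\cH\cap EM(V,k,B,1)$ and $\cH_0=\cH\setminus\cH_1$. By Lemma \ref{main}(a),
\[
|\cH_1|\le q^{1-k}\pt{k-1}\,|\partial\cH|\le|\partial\cH|.
\]
Let $U$ be a uniformly random complement of $B$ in $V$. The members of $\cH$ inside $U$ contain no $s$-matching, so the induction hypothesis applies to them. A $j$-space meeting $B$ trivially lies in $U$ with probability $q^{-j(k-1)}$. Taking expectations gives
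\[
q^{-k(k-1)}|\cH_0|\le r_{s-1}\,q^{-(k-1)^2}|\partial\cH|.
\]
Therefore $|\cH|\le(1+q^{k-1}r_{s-1})|\partial\cH|\le r_s|\partial\cH|$. \qed

\subsection{Proof of Theorem \ref{thmC}}
The lower bound comes from the two constructions, and the case $k=1$ is trivial. Fix $k\ge2$ and write
\[
Q(s)=\gb{(s+1)k-1}{k},\qquad P(n,s)=w(EM(n,k,s,1)).
\]
By \eqref{same}, $P(n,s)$ is the second term in the theorem. We prove by induction on $s$ that $m_q(n,k,s)\le\max\{Q(s),P(n,s)\}$ for all $n\ge k$. This is trivial for $n<(s+1)k$, and for $s=1$ it is then Theorem \ref{ekr}. So let $s\ge2$, and put $N=(s+1)k-1$ and $Q=Q(s)$.

\begin{claim}\label{compare}
$P(N+s-1,s)\le q^{2-k}Q$, and $P(n-1,s-1)\ge Q(s-1)$ for all $n\ge N+s-1$.
\end{claim}
\begin{proof}
We have $\pt{s}\le q^s(1-q^{-s})$ and $\prod_{x>sk}(1-q^{-x})\ge1-q^{-s}$. So by \eqref{host},
\[
P(N+s-1,s)\le\pt{s}\gb{N}{k-1}\prod_{x=sk+1}^{N}\frac{q^{x+s-2}-1}{q^x-1}\le q^{s+(s-2)(k-1)}\gb{N}{k-1}.
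\]
Also $Q=\gb{N}{k-1}\pt{sk}/\pt{k}\ge q^{(s-1)k}\gb{N}{k-1}$. This proves the first inequality.

For the second, keep only the sets with $a_1=s-1$ and use \eqref{box}:
\[
P(n-1,s-1)\ge q^{(s-2)k}\gb{n-s}{k-1}\ge q^{(s-2)k+k(k-1)}\gb{sk-2}{k-1}\ge q^{(s-1)k}\gb{sk-2}{k-1}.
\]
The last term is at least $\gb{sk-2}{k-1}\pt{sk-1}/\pt{k}=Q(s-1)$.
\end{proof}

Since $m_q(n,k,s)$ is nondecreasing in $n$, Claim \ref{compare} allows us to assume that $n=N+s+c$ with $c\ge-1$. By Lemma \ref{reduce} it suffices to bound $w(\cS)$ for a shifted family $\cS\subset\binom{[n]}{k}$ with $\nu(\cS)\le s$. Note that if $\cS$ has an $s$-matching inside $[j,n]$, then by shiftedness it has one inside $[j,j+sk-1]$.

If $\cS\subset\binom{[N]}{k}$, then $w(\cS)\le Q$. So assume that $[k-1]\cup\{N+1\}\in\cS$. Then $\cS$ has no $s$-matching inside $[k,N]$, and hence
\begin{equation}\label{nomatch}
\cS\text{ has no $s$-matching inside }[k,n].
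\end{equation}

Suppose that $\cS$ has no $s$-matching inside $[2,n]$. Split $\cS$ on the element $1$. The sets containing $1$ have weight at most $\gb{n-1}{k-1}$. The others, translated down by one, form a shifted family on $[n-1]$ with $\nu\le s-1$. By Lemma \ref{reduce}, the induction hypothesis and Claim \ref{compare},
\[
w(\cS)\le\gb{n-1}{k-1}+q^kP(n-1,s-1)=P(n,s).
\]
By \eqref{nomatch}, this finishes the case $k=2$.

So we may assume that $k\ge3$ and that $\cS$ has an $s$-matching inside $[2,sk+1]$. The set $\{1,a_2,\dots,a_k\}$ belongs to $\cS$ whenever $\{a_1,\dots,a_k\}$ does, so
\begin{equation}\label{second}
a_2\le sk+1\quad\text{for every member of }\cS.
\end{equation}
We also use an observation of Frankl \cite{F87}. The set $\{s+1,2(s+1),\dots,k(s+1)\}$ is not in $\cS$, since otherwise its translates by $0,-1,\dots,-s$ would form a matching in $\cS$. Hence
\[
\cS=\cS_1\cup\dots\cup\cS_k,\qquad\text{where }\cS_i=\cS\cap EM(n,k,i(s+1)-1,i).
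\]
Put $e=k(sk-1)$, so that $q^e\le Q<\frac72q^e$ by \eqref{box}.

\begin{claim}\label{top}
$w(\cS_k)\le2q^{-k}Q$.
\end{claim}
\begin{proof}
The members of $\cS_k$ lie in $[N]$. By \eqref{host} and \eqref{same}, those with $a_1\le k-1$ have weight at most
\[
\pt{k-1}\gb{N-1}{k-1}=\frac{\pt{k-1}\pt{k}}{\pt{N}}\,Q\le q^{k-sk}Q\le q^{-k}Q.
\]
The others, translated down by $k-1$, form a shifted family on $[sk]$, which has $\nu\le s-1$ by \eqref{nomatch}. We have $P(sk,s-1)\le Q(s-1)$: this is an equality for $s=2$, and for $s\ge3$ it follows from Claim \ref{compare} with $s-1$ in place of $s$. So by induction and \eqref{box} these members have weight at most $q^{k(k-1)}Q(s-1)\le q^{-k}Q$.
\end{proof}

\begin{claim}\label{middle}
Let $M=\sum_{i=2}^{k-1}w(\cS_i)$. Then $M\le\frac{16}{3}q^{e-3}$ if $c=-1$, and $M\le\frac{16}{3}q^{e-2+(k-1)c}$ if $c\ge0$.
\end{claim}
\begin{proof}
Since $n-k=sk+s-1+c$, the bounds \eqref{host} and \eqref{box} give
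\[
w(\cS_i)\le\kappa_i\kappa_{k-i}\,q^{i(si-1)+(k-i)(n-k)}=\kappa_i\kappa_{k-i}\,q^{e+(k-i)(c-s(i-1))}.
\]
As $s\ge2$, it suffices to show that
\[
\mu:=\sum_{i=2}^{k-1}\kappa_i\kappa_{k-i}\,q^{-2(i-1)(k-i)}\le\frac{16}{3q^2}.
\]
The quantity $q^2\mu$ decreases with $q$, so we only need $\mu\le4/3$ for $q=2$. In that case $\kappa_1=2$, $\kappa_2=8/3$ and $\kappa_3=64/21$. For $k=3$ we get $\mu=4/3$, and for $k=4$ we get $\mu=(64/9+128/21)/16<1$. For $k\ge5$ we use $(i-1)(k-i)\ge k-2$ to get $\mu\le(k-2)(7/2)^2\,4^{2-k}<1$.
\end{proof}

Suppose that $c=-1$. If $q\ge3$, then $M\le\frac{16}{81}q^e<Q/4$. If $q=2$, then $M\le\frac23q^e$. The $k\times(sk-1)$ box contains a $3\times5$ box, so in this case \eqref{box} gives
\[
Q\ge2^{-15}\gb{8}{3}q^e=\frac{97155}{32768}\,q^e>\frac83\,q^e,
\]
and again $M<Q/4$. Together with Claims \ref{compare} and \ref{top}, this yields
\[
w(\cS)\le P(n,s)+M+w(\cS_k)<\frac Q2+\frac Q4+\frac Q4=Q.
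\]

Finally, suppose that $c\ge0$. By \eqref{second}, $\cS_1$ misses all sets with $a_1\le s$ and $a_2\ge sk+2$. By \eqref{box} and $k\ge3$, these sets have total weight
\[
X=\pt{s}\,q^{(k-1)sk}\gb{k+s-2+c}{k-1}\ge\left(1+\frac1q\right)\left(1+\frac1q+\frac1{q^2}\right)q^{e+(k-1)c}.
\]
On the other hand, Claims \ref{top} and \ref{middle} give
\[
M+w(\cS_k)\le\left(\frac{16}{3q^2}+\frac{7}{q^3}\right)q^{e+(k-1)c}.
\]
For $q=2$ the two coefficients are $63/24$ and $53/24$. For $q\ge3$ the first exceeds $1$ and the second is at most $23/27$. Hence
\[
w(\cS)\le P(n,s)-X+M+w(\cS_k)<P(n,s),
\]
and the proof of Theorem \ref{thmC} is complete. \qed

\section{Concluding Remarks}
The proof of Lemma \ref{reduce} preserves $\dim L$. It therefore shows that, among all $L\subset\Lambda^kV$ of a given dimension, $|\cH(L)|$ is maximized by $L(\cS)$ for some shifted $\cS$. The families $\cH(L(\cS))$ are the Schubert unions of Hansen, Johnsen and Ranestad \cite{HJR}, who raised this question in connection with Grassmann codes. We make no claim of priority for this consequence.

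Two questions are left open. We have not classified the families that attain the maximum in Theorem \ref{thmC}, which would require following the equality case of Lemma \ref{degen}. We also do not know the best constant that can replace $\theta^2$ in \eqref{gap}.

\end{document}
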